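\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short derivation of the 2D focusing NLS from 3D]{A short derivation of the $\mathbb{T}^{2}$ focusing cubic NLS from 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem that an attractive Bose gas in a thin 3D slab is described, in the mean-field limit, by the focusing cubic NLS on $\T^{2}$. The proof uses only the expectation of the energy. A martingale decomposition of the potential shows that the kinetic energy controls the interaction, and a telescoping sum of overlaps with the NLS solution then gives the convergence. We need no de Finetti theorem, higher energy estimate, or uniqueness theorem for the Gross-Pitaevskii hierarchy. The hypotheses on the initial data are unchanged, and the range of the scaling parameter grows from $\beta<3/7$ to $\beta<1$.
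\end{abstract}

\maketitle

\section{Introduction}

A system of $N$ bosons exhibits Bose-Einstein condensation when almost all of its particles occupy one state $\varphi$. In terms of the marginal densities
$$\gamma^{(k)}=\Tr_{k+1,\dots,N}|\psi\rangle\langle\psi|$$
of the wave function $\psi$, this says that $\gamma^{(k)}$ is close to $|\varphi\rangle\langle\varphi|^{\otimes k}$. One expects condensation to persist in time, with $\varphi$ evolving by a cubic nonlinear Schr\"odinger equation (NLS). We study this question for the attractive, strongly confined gas of Shen \cite{Shen}.

Let $\T^{2}=(\R/2\pi\mathbb{Z})^{2}$, $I=(-\pi/2,\pi/2)$ and $\Omega=\T^{2}\times I$, and write $r=(x,z)$. The particles move in the slab $\T^{2}\times LI$, with Dirichlet conditions in $z$, under the Hamiltonian
$$\sum_{j=1}^{N}-\Delta_{r_{j}}+\frac{L}{N-1}\sum_{i<j}R^{3}V\big(R(r_{i}-r_{j})\big),\qquad R=(N/L)^{\beta}.$$
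Here $V\in C_{c}^{\infty}((-\pi,\pi)^{2}\times I)$, and the rescaled potential is extended periodically in $x$. After the unitary dilation of $LI$ to $I$, the Hamiltonian becomes
\begin{equation}\label{eq:H}
H_{N,L}=\sum_{j=1}^{N}\big(-\Delta_{x_{j}}-L^{-2}\partial_{z_{j}}^{2}\big)+\frac{1}{N-1}\sum_{i<j}W(r_{i}-r_{j})
\end{equation}
on the space $L_{s}^{2}(\Omega^{N})$ of symmetric functions, where
$$W(x,z)=\lambda R^{2}V(Rx,\lambda z),\qquad \lambda=L(N/L)^{\beta}.$$
The ground state in the $z$-direction is $\chi(z)=\sqrt{2/\pi}\cos z$. All limits are taken as $N,1/L\to\infty$ with $\lambda\to1^{-}$, that is, with $\lambda\leq1$ and $\lambda\to1$.

\begin{definition}
Let $C_{gn}$ be the best constant in the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\n{u}_{L^{4}(\T^{2})}\leq C_{gn}\n{u}_{L^{2}(\T^{2})}^{1/2}\n{u}_{H^{1}(\T^{2})}^{1/2},\qquad \n{u}_{H^{1}}=\n{\sqrt{1-\Delta}\,u}_{L^{2}}.
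\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)$. Assume that $V$ is real and even, with $\n{V}_{L_{z}^{\infty}L_{x}^{1}}\leq2\alpha/C_{gn}^{4}$ for some $\alpha\in(0,1)$. Let $\gamma_{N,L}^{(k)}(t)$ be the marginal densities of\footnote{The propagator is printed as $e^{itH}$ in \cite{Shen}, but the BBGKY hierarchy and the NLS there correspond to $e^{-itH}$. The other sign reverses time in \eqref{eq:NLS}.} $\psi_{N,L}(t)=e^{-itH_{N,L}}\psi_{N,L}(0)$, where $\psi_{N,L}(0)\in L_{s}^{2}(\Omega^{N})$ satisfies
\begin{enumerate}
\item[(i)] $\n{\psi_{N,L}(0)}_{L^{2}}=1$;
\item[(ii)] $\Tr\big|\gamma_{N,L}^{(1)}(0)-|\phi_{0}\chi\rangle\langle\phi_{0}\chi|\big|\to0$ for some $\phi_{0}\in H^{1}(\T^{2})$;
\item[(iii)] $\sup_{N,L}\lra{\psi_{N,L}(0),(N^{-1}H_{N,L}-L^{-2})\psi_{N,L}(0)}<\infty$.
\end{enumerate}
Then, for all $k\geq1$ and $T>0$,
$$\lim_{\substack{N,1/L\to\infty\\ L(N/L)^{\beta}\to1^{-}}}\ \sup_{0\leq t\leq T}\Tr\Big|\gamma_{N,L}^{(k)}(t)-|\phi(t)\chi\rangle\langle\phi(t)\chi|^{\otimes k}\Big|=0,$$
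where $\phi$ is the solution of
\begin{equation}\label{eq:NLS}
i\partial_{t}\phi=-\Delta_{x}\phi+g_{0}|\phi|^{2}\phi,\qquad\phi(0)=\phi_{0},
\end{equation}
with coupling constant
$$g_{0}=\int_{I}\int_{I}\int_{\R^{2}}V(x,z_{1}-z_{2})\chi(z_{1})^{2}\chi(z_{2})^{2}\,dx\,dz_{1}\,dz_{2}.$$
\end{theorem}

For $V\leq0$ and $\beta<3/7$, this is the main theorem of \cite{Shen}. Apart from standard Sobolev inequalities, the only result we quote is the $H^{1}$ theory of the one-body equation \eqref{eq:NLS}; see Burq, G\'erard and Tzvetkov \cite[Theorem 2]{BGT}. For $\phi_{0}\in H^{1}(\T^{2})$ there is a unique local solution in $C_{t}H_{x}^{1}$, with lifespan bounded below in terms of $\n{\phi_{0}}_{H^{1}}$. It conserves mass and energy and lies locally in $L_{t}^{2}L_{x}^{\infty}$. In our case $\n{\phi_{0}}_{L^{2}}=1$ by (i) and (ii), and $|g_{0}|\leq2\alpha/C_{gn}^{4}$. The conserved quantity $\n{\phi}_{H^{1}}^{2}+\frac{g_{0}}{2}\n{\phi}_{L^{4}}^{4}$ is therefore at least $(1-\alpha)\n{\phi}_{H^{1}}^{2}$. Hence $\phi$ is global, and
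\begin{equation}\label{eq:phi}
\sup_{t}\n{\phi(t)}_{H^{1}}<\infty,\qquad m(t):=1+\n{\phi(t)}_{L^{\infty}}^{2}\in L_{loc}^{1}(\R).
\end{equation}

\begin{remark}
Our proof does not use the compactness of $\T^{2}$. The usual Strichartz theory gives \eqref{eq:phi} on $\R^{2}$, so Theorem \ref{thm:main} also holds, for all $\beta<1$, with $\R^{2}$ in place of $\T^{2}$. That case is treated in \cite{Shen} for $\beta<1/3$.
\end{remark}

The proof in \cite{Shen} follows the hierarchy method of Erd\H{o}s, Schlein and Yau \cite{ESY}, which X.~Chen and Holmer adapted to strong confinement \cite{CH13} and to 2D focusing systems \cite{CH17}. It first obtains stability by the methods of Lewin \cite{Lewin} and of Lewin, Nam and Rougerie \cite{LNR}, through a quantum de Finetti theorem and a bootstrap. It then bounds every power of the Hamiltonian from below, and this is where $\beta<3/7$ enters. After a regularization of the data, it extracts limit points of the BBGKY hierarchy and applies the uniqueness theorems of \cite{HS,KSS}. We know of no other proof under hypotheses (i)--(iii).

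More is known for gases that are two-dimensional from the start. Stability in a trap was improved by Nam and Rougerie \cite{NR}. Junge and Visconti \cite{JV} extended it to all polynomial scalings and to some exponential ones. Both works use an information-theoretic de Finetti theorem \cite{BH}. For the focusing dynamics, Jeblick and Pickl \cite{JP} assume stability and a small variance of the energy. Norm approximations were proved by Nam and Napi\'orkowski \cite{NN}, by Bo{\ss}mann, Dietze and Nam \cite{BDN}, and, using \cite{JV}, by Reichmann \cite{Rei}. These give more than convergence of marginals, but they require an $H^{4}$ condensate and quantitative bounds on the initial excitations. For the repulsive reduction from 3D to 2D, see also Bo{\ss}mann \cite{Bos}. In Theorem \ref{thm:main} there is no rate in (ii), and the energy in (iii) need not converge to the NLS energy.

\subsection{Outline of the proof of Theorem \ref{thm:main}}
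In Section \ref{sec:energy}, we prove a many-body form of \eqref{eq:GN} with asymptotically the same constant. We reveal the particles one by one and replace each by its conditional law. The conditional laws obey the one-body inequality, and the error is a martingale, which is small in a negative Sobolev norm. This replacement is a known device for classical mean-field systems \cite{Wang,Turnpike}, and successive conditioning also underlies \cite{BH}. Gagliardo-Nirenberg bounds in terms of the Fisher information of a particle system appear in \cite{FHM}.

In Section \ref{sec:conv}, we study the overlaps $F_{k}=\lra{\varphi^{\otimes k},\gamma_{N,L}^{(k)}\varphi^{\otimes k}}$ with $\varphi=\phi\chi$. The quantity $1-F_{1}$ is Pickl's counting functional \cite{Pickl}. We take from \cite{KP,Pickl} the splitting of the interaction by projections and the symmetrization of the pair term. As in \cite{NN}, we spend a little kinetic energy on that term, and we apply stability to the excited particles alone.

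The resulting bound on $F_{1}'$ does not close, because a part of the wave function with small norm may carry much of the energy. The main point is that the bounds on $F_{k}'/k$ involve mutually orthogonal parts of the wave function. Their sum over $k$ is thus controlled by the kinetic energy of one particle, and the theorem follows from the divergence of $\sum1/k$. The sum $\sum_{k\leq K}(1-F_{k})/k$ plays the role of the logarithmic functional of Crippa and De Lellis \cite{CDL} for rough flows.

\section{Focusing energy estimates}\label{sec:energy}

We write $\psi=\psi_{N,L}$, and $\n{\cdot}$ denotes an $L^{2}$ norm. Inner products are linear in the second entry. Subscripts indicate the particles on which an operator acts, so that $W_{ij}=W(r_{i}-r_{j})$. Constants $C$ depend only on $V$, $\alpha$, $\beta$, $\phi_{0}$ and the bound in (iii), and $N$ is always large. Define
$$S=\big(1-\Delta_{x}+L^{-2}(-\partial_{z}^{2}-1)\big)^{1/2},\qquad w=|W|,$$
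and note that $S^{2}\geq1-\Delta_{x}$.

Since $R=(N/\lambda)^{\beta/(1-\beta)}$, we can fix $\sigma\in(2,\infty)$ so large that $R^{2/\sigma}\leq CN^{1/8}$. Let $\sigma'$ be the dual exponent and let $s=1-2/\sigma$, so that $H^{s}\subset L^{\sigma}$ and $L^{\sigma'}\subset H^{-s}$ on $\T^{2}$. By scaling,
\begin{equation}\label{eq:w}
\n{w}_{L_{z}^{\infty}L_{x}^{1}}\leq\frac{2\alpha}{C_{gn}^{4}},\qquad
\n{w}_{L^{1}}\leq C,\qquad
\n{w}_{L_{z}^{\infty}L_{x}^{\sigma'}}+\n{\partial_{z}w}_{L_{z}^{\infty}L_{x}^{\sigma'}}\leq CN^{1/8}.
\end{equation}
H\"older's inequality and the embedding $H^{1}\subset L^{2\sigma}$ in $x_{1}$ give $w_{12}\leq CN^{1/8}S_{1}^{2}$, and hence
\begin{equation}\label{eq:rough}
\n{S_{1}^{-1}W_{12}S_{1}^{-1}}_{op}\leq CN^{1/8}.
\end{equation}
For symmetric functions of many variables, the growing factor disappears.

\begin{theorem}\label{thm:GN}
Let $2\leq n\leq N$, and let $\Psi\in L_{s}^{2}(\Omega^{n})$ with $\n{S_{1}\Psi}<\infty$. Then
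\begin{equation}\label{eq:manyGN}
\lra{\Psi,w_{12}\Psi}\leq\Big(2\alpha+\frac{CN^{5/8}}{n-1}\Big)\n{S_{1}\Psi}^{2}.
\end{equation}
\end{theorem}

We first draw the two consequences needed in Section \ref{sec:conv}.

\begin{corollary}\label{cor:energy}
We have $\sup_{t}\n{S_{1}\psi(t)}\leq C$.
\end{corollary}

\begin{proof}
By symmetry and \eqref{eq:manyGN} with $n=N$,
$$\lra{\psi,(1+N^{-1}H_{N,L}-L^{-2})\psi}=\n{S_{1}\psi}^{2}+\tfrac12\lra{\psi,W_{12}\psi}\geq(1-\alpha-CN^{-3/8})\n{S_{1}\psi}^{2}.$$
The left side is constant in time and is bounded by (iii).
\end{proof}

\begin{corollary}\label{cor:excited}
Let $p$ be the orthogonal projection onto a unit vector in the domain of $S$, and let $q=1-p$. If $\Psi$ is as in Theorem \ref{thm:GN} and $n\geq N/2$, then
$$\n{w_{12}^{1/2}q_{1}q_{2}\Psi}^{2}\leq2\alpha\n{S_{2}q_{1}q_{2}\Psi}^{2}+CN^{-3/8}\n{S_{2}q_{2}\Psi}^{2}.$$
\end{corollary}

\begin{proof}
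Write $\Psi=\sum_{A\subset\{1,\dots,n\}}\Psi_{A}$, where $\Psi_{A}=\prod_{j\in A}q_{j}\prod_{j\notin A}p_{j}\Psi$. If $A$ and $A'$ differ at an index on which an operator does not act, then its matrix element between $\Psi_{A}$ and $\Psi_{A'}$ vanishes. Moreover, $\Psi_{A}$ is symmetric in the variables indexed by $A$, so Theorem \ref{thm:GN} applies in those variables with the others fixed. Therefore
\begin{align*}
\sum_{j\neq2}\n{w_{j2}^{1/2}q_{j}q_{2}\Psi}^{2}
&=\sum_{A\ni2}\ \sum_{j\in A\setminus\{2\}}\lra{\Psi_{A},w_{j2}\Psi_{A}}
\leq\sum_{A\ni2}\big(2\alpha(|A|-1)+CN^{5/8}\big)\n{S_{2}\Psi_{A}}^{2}\\
&=2\alpha\sum_{j\neq2}\n{S_{2}q_{j}q_{2}\Psi}^{2}+CN^{5/8}\n{S_{2}q_{2}\Psi}^{2}.
\end{align*}
Divide by $n-1$ and use the symmetry of $\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GN}}
Normalize $\Psi$, put $E=\n{S_{1}\Psi}^{2}$, and regard $(r_{1},\dots,r_{n})$ as a random point with density $|\Psi|^{2}$. Let
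$$u_{j}(r_{1},\dots,r_{j})=\Big(\int|\Psi|^{2}\,dr_{j+1}\cdots dr_{n}\Big)^{1/2},\qquad u_{0}=1.$$
The conditional density of $r_{j}$ given $r_{1},\dots,r_{j-1}$, and its kinetic energy, are defined almost surely by
$$\rho_{j}(r)=\frac{u_{j}(r_{1},\dots,r_{j-1},r)^{2}}{u_{j-1}(r_{1},\dots,r_{j-1})^{2}},\qquad e_{j}=1+\int_{\Omega}|\nabla_{x}\sqrt{\rho_{j}}|^{2}\,dr.$$
The Cauchy-Schwarz inequality gives $|\nabla_{x_{j}}u_{j}|^{2}\leq\int|\nabla_{x_{j}}\Psi|^{2}dr_{j+1}\cdots dr_{n}$, as in the Hoffmann-Ostenhof inequality \cite{HO}. Thus
\begin{equation}\label{eq:HO}
\E e_{j}\leq1+\n{\nabla_{x_{j}}u_{j}}^{2}\leq1+\n{\nabla_{x_{j}}\Psi}^{2}\leq E.
\end{equation}
Using symmetry and then conditioning on $r_{1},\dots,r_{n-1}$, we obtain
\begin{equation}\label{eq:split}
(n-1)\lra{\Psi,w_{12}\Psi}=\sum_{j<n}\E\int_{\Omega}w(r-r_{j})\rho_{n}(r)\,dr
=\sum_{j<n}\E\int_{\Omega}(w*\rho_{j})\rho_{n}+\E\int_{\Omega}M\rho_{n},
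\end{equation}
where
$$M=\sum_{j<n}\big(w(\cdot-r_{j})-w*\rho_{j}\big).$$

For the first term, Young's inequality in $x$, \eqref{eq:w} and Lemma \ref{lem:Sobolev} give
$$\int_{\Omega}(w*\rho_{j})\rho_{n}\leq\n{w}_{L_{z}^{\infty}L_{x}^{1}}\n{\rho_{j}}_{L_{z}^{1}L_{x}^{2}}\n{\rho_{n}}_{L_{z}^{1}L_{x}^{2}}\leq2\alpha\sqrt{e_{j}e_{n}}.$$
By \eqref{eq:HO}, these terms contribute at most $2\alpha(n-1)E$ to \eqref{eq:split}.

For the second term, we work in the real Hilbert space $\cH=H^{1}(I;H^{-s}(\T^{2}))$, which embeds in $L_{z}^{\infty}H_{x}^{-s}$. By \eqref{eq:w}, we have $\n{w(\cdot-r')}_{\cH}\leq CN^{1/8}$ for every $r'\in\Omega$. Also, $w*\rho_{j}$ is the conditional expectation of $w(\cdot-r_{j})$ given $r_{1},\dots,r_{j-1}$. Hence $M$ is a sum of fewer than $N$ martingale differences, each of norm at most $CN^{1/8}$, and Lemma \ref{lem:mart} yields $(\E\n{M}_{\cH}^{\sigma})^{1/\sigma}\leq CN^{5/8}$. By Lemma \ref{lem:Sobolev}, H\"older's inequality and \eqref{eq:HO},
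$$\E\int_{\Omega}M\rho_{n}\leq C\,\E\big[\n{M}_{\cH}\n{\rho_{n}}_{L_{z}^{1}H_{x}^{s}}\big]
\leq C\,\E\big[\n{M}_{\cH}\,e_{n}^{1-1/\sigma}\big]\leq CN^{5/8}E^{1-1/\sigma}.$$
Since $E\geq1$, this proves \eqref{eq:manyGN}. \qed

\section{Convergence of the marginal densities}\label{sec:conv}

Define the time-dependent quantities
$$\varphi=\phi\chi,\qquad U=g_{0}|\phi|^{2},\qquad p=|\varphi\rangle\langle\varphi|,\qquad q=1-p,\qquad F_{k}=\n{p_{1}\cdots p_{k}\psi}^{2}.$$
Since $\n{S\varphi}=\n{\phi}_{H^{1}}$, it follows from \eqref{eq:phi} and \eqref{eq:w} that
\begin{equation}\label{eq:pq}
\n{Sp}_{op}+\n{SqS^{-1}}_{op}\leq C,\qquad\n{U}_{L^{\infty}}+\n{w*|\varphi|^{2}}_{L^{\infty}}\leq Cm.
\end{equation}

\begin{theorem}\label{thm:overlap}
Each $F_{k}$ is $C^{1}$ in time. For every $T>0$ there is a constant $C_{T}$ such that, for every $K\geq1$,
$$\limsup_{N\to\infty}\ \sum_{k=1}^{K}\frac1k\int_{0}^{T}|F_{k}'(t)|\,dt\leq C_{T}.$$
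\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:overlap}]
The commuting projections satisfy $q_{1}\leq1-p_{1}\cdots p_{k}\leq q_{1}+\dots+q_{k}$, so
\begin{equation}\label{eq:Fk}
1-F_{1}\leq1-F_{k}\leq k(1-F_{1}).
\end{equation}
For $0\leq t\leq T$, it follows that
$$\big(1-F_{1}(t)\big)\sum_{k=1}^{K}\frac1k\leq\sum_{k=1}^{K}\frac{1-F_{k}(t)}{k}\leq K\big(1-F_{1}(0)\big)+\sum_{k=1}^{K}\frac1k\int_{0}^{T}|F_{k}'|.$$
By (ii), $F_{1}(0)\to1$. Letting first $N\to\infty$ and then $K\to\infty$, we find that $F_{1}\to1$ uniformly on $[0,T]$. By \eqref{eq:Fk}, the same holds for every $F_{k}$. Finally,
$$\Tr\big|\gamma_{N,L}^{(k)}-p^{\otimes k}\big|\leq2\big(1-\Tr p^{\otimes k}\gamma_{N,L}^{(k)}\big)^{1/2}=2\sqrt{1-F_{k}}.$$
This inequality is an identity for pure states, and it extends to mixed states by the triangle inequality and the concavity of the square root.
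\end{proof}

\subsection{The coupling constant}
The confinement and the value of $g_{0}$ enter through the following lemma.

\begin{lemma}\label{lem:coupling}
Let $d_{N}(t)=\n{S^{-1}[(W*|\varphi|^{2}-U)\varphi]}$. Then $\int_{0}^{T}d_{N}\,dt\to0$ for every $T>0$.
\end{lemma}

\begin{proof}
We have $d_{N}\leq Cm$ by \eqref{eq:pq}. By dominated convergence, it suffices to show that $d_{N}(t)\to0$ whenever $m(t)<\infty$. A change of variables gives
$$(W*|\varphi|^{2})(x,z)=\int_{I}\int_{\R^{2}}\lambda V\big(y,\lambda(z-z')\big)|\phi(x-y/R)|^{2}\chi(z')^{2}\,dy\,dz'.$$
Now $R\to\infty$, $\lambda\to1$, and translations are continuous on $L^{2}(\T^{2})$. So this function converges in $L^{2}(\Omega)$ to $|\phi(x)|^{2}G(z)$, where $G(z)=\iint V(y,z-z')\chi(z')^{2}dy\,dz'$. Hence
$$(W*|\varphi|^{2}-U)\varphi\to f:=|\phi|^{2}\phi\,(G-g_{0})\chi\quad\text{in }L^{2}(\Omega).$$
The definition of $g_{0}$ says that $(G-g_{0})\chi$ is orthogonal to $\chi$. The second Dirichlet eigenvalue of $-\partial_{z}^{2}$ on $I$ is $4$, so $\n{S^{-1}f}\leq L\n{f}/\sqrt3\to0$. As $\n{S^{-1}}_{op}\leq1$, the claim follows.
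\end{proof}

\subsection{The interaction estimate}

\begin{proposition}\label{prop:key}
Let $N/2\leq n\leq N$, and let $\Psi\in L_{s}^{2}(\Omega^{n})$ with $\n{S_{1}\Psi}<\infty$. Then, whenever $m(t)<\infty$,
\begin{equation}\label{eq:key}
\big|\im\lra{p_{1}\Psi,(W_{12}-U_{1})\Psi}\big|\leq Cm\n{S_{2}q_{1}\Psi}^{2}+C\big(mN^{-1/8}+d_{N}\big)\n{S_{2}\Psi}^{2}.
\end{equation}
\end{proposition}

\begin{proof}
The number $\lra{p_{1}\Psi,(W_{12}-U_{1})p_{1}\Psi}$ is real, so we may replace the second $\Psi$ by $q_{1}\Psi$. Inserting $p_{2}+q_{2}$ on both sides, we are left with the imaginary part of $\mathrm{I}+\mathrm{II}+\mathrm{III}+\mathrm{IV}$, where
\begin{align*}
\mathrm{I}&=\lra{p_{1}q_{2}\Psi,W_{12}q_{1}p_{2}\Psi},&
\mathrm{II}&=\lra{p_{1}p_{2}\Psi,(W_{12}-U_{1})q_{1}p_{2}\Psi},\\
\mathrm{III}&=\lra{p_{1}q_{2}\Psi,(W_{12}-U_{1})q_{1}q_{2}\Psi},&
\mathrm{IV}&=\lra{p_{1}p_{2}\Psi,W_{12}q_{1}q_{2}\Psi}.
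\end{align*}

Exchanging $r_{1}$ and $r_{2}$ shows that $\mathrm{I}$ is real.

For $\mathrm{II}$, the identity $p_{2}W_{12}p_{2}=(W*|\varphi|^{2})_{1}p_{2}$ and \eqref{eq:pq} give
\begin{equation}\label{eq:II}
|\mathrm{II}|\leq d_{N}\n{\Psi}\n{S_{1}q_{1}\Psi}\leq Cd_{N}\n{S_{2}\Psi}^{2}.
\end{equation}

For $\mathrm{III}$, note that $\n{w_{12}^{1/2}p_{1}}_{op}^{2}\leq\n{w*|\varphi|^{2}}_{L^{\infty}}\leq Cm$. By the Cauchy-Schwarz inequality, Corollary \ref{cor:excited} and \eqref{eq:pq},
\begin{equation}\label{eq:III}
|\mathrm{III}|\leq Cm\n{q_{1}\Psi}^{2}+\n{w_{12}^{1/2}q_{1}q_{2}\Psi}^{2}\leq Cm\n{S_{2}q_{1}\Psi}^{2}+CN^{-3/8}\n{S_{2}\Psi}^{2}.
\end{equation}

For $\mathrm{IV}$, let $B=1+N^{-1/4}S$ and $X_{j}=q_{j}B_{1}^{-1}W_{1j}p_{1}p_{j}\Psi$. By symmetry,
$$\mathrm{IV}=\lra{X,B_{1}q_{1}\Psi}\quad\text{with}\quad X=\frac{1}{n-1}\sum_{j=2}^{n}X_{j},\qquad\n{X}^{2}\leq\frac{\n{X_{2}}^{2}}{n-1}+|\lra{X_{2},X_{3}}|.$$
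From \eqref{eq:rough} and \eqref{eq:pq}, the diagonal term satisfies
$$\n{X_{2}}\leq N^{1/4}\n{S_{1}^{-1}W_{12}S_{1}^{-1}}_{op}\n{Sp}_{op}\n{\Psi}\leq CN^{3/8}\n{\Psi}.$$
For the cross term, let $\kappa(r_{1},r_{2})=B_{1}^{-1}[\varphi(r_{1})W(r_{1}-r_{2})\varphi(r_{2})]$. This is the kernel of the operator $f\mapsto B^{-1}[\varphi\,(W*(\varphi f))]$, whose norm is at most $\n{\varphi}_{L^{\infty}}^{2}\n{w}_{L^{1}}\leq Cm$. With $Y=(r_{4},\dots,r_{n})$, symmetry lets us write
$$p_{1}p_{2}q_{3}\Psi=\varphi(r_{1})\varphi(r_{2})\Theta(r_{3},Y),\qquad p_{1}p_{3}q_{2}\Psi=\varphi(r_{1})\varphi(r_{3})\Theta(r_{2},Y),$$
where $\n{\Theta}\leq\n{q_{1}\Psi}$. Moving $q_{2}$ and $q_{3}$ across the inner product, we find
\begin{align*}
\lra{X_{2},X_{3}}&=\int\overline{\kappa(r_{1},r_{2})\Theta(r_{3},Y)}\,\kappa(r_{1},r_{3})\Theta(r_{2},Y)\,dr_{1}\,dr_{2}\,dr_{3}\,dY\\
&=\int\Big|\int\kappa(r_{1},r)\overline{\Theta(r,Y)}\,dr\Big|^{2}dr_{1}\,dY\leq Cm^{2}\n{q_{1}\Psi}^{2}.
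\end{align*}
Consequently,
\begin{align}\label{eq:IV}
|\mathrm{IV}|&\leq C\big(m\n{q_{1}\Psi}+N^{-1/8}\n{\Psi}\big)\big(\n{q_{1}\Psi}+N^{-1/4}\n{S_{1}q_{1}\Psi}\big)\\
&\leq Cm\n{q_{1}\Psi}^{2}+CmN^{-1/8}\n{S_{2}\Psi}^{2}.\notag
\end{align}
Since $S\geq1$, estimates \eqref{eq:II}--\eqref{eq:IV} imply \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:overlap}}
Let $k\leq K\leq N/2$ and $P=p_{1}\cdots p_{k}$. We have $i\partial_{t}\varphi=(S^{2}-1+U)\varphi$, and the kinetic part of \eqref{eq:H} is $\sum_{j}(S_{j}^{2}-1)$ plus a constant. Applying $e^{it(S^{2}-1)}$ in every variable of both $\psi$ and $\varphi$ does not change $F_{k}$. It makes both functions $C^{1}$ in $L^{2}$, because $W$ is bounded for fixed $N$ and $U\varphi$ is continuous in $L^{2}$. Thus $F_{k}$ is $C^{1}$, and
$$F_{k}'=i\lra{\psi,[D,P]\psi}=2\im\lra{P\psi,D\psi},\qquad D=\frac{1}{N-1}\sum_{i<j}W_{ij}-\sum_{j\leq k}U_{j}.$$
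The terms $W_{ij}$ with $k<i<j$ commute with $P$ and drop out. There are $k(N-k)$ pairs with $i\leq k<j$, and $k(k-1)/2$ pairs with $i<j\leq k$. By symmetry,
\begin{equation}\label{eq:derivative}
\frac{F_{k}'}{k}=2\im\lra{P\psi,(W_{kN}-U_{k})\psi}+\frac{k-1}{N-1}\im\lra{P\psi,(W_{12}-2W_{kN})\psi}.
\end{equation}

By \eqref{eq:rough}, \eqref{eq:pq} and Corollary \ref{cor:energy}, the second term is at most $CKN^{-7/8}$ in absolute value. The first term equals $2\im\lra{p_{k}\Psi_{k},(W_{kN}-U_{k})\Psi_{k}}$, where $\Psi_{k}=p_{1}\cdots p_{k-1}\psi$. This vector is the product of $\varphi^{\otimes(k-1)}$ and a symmetric function of $r_{k},\dots,r_{N}$, and $\n{S_{N}\Psi_{k}}\leq\n{S_{N}\psi}\leq C$. We apply Proposition \ref{prop:key} to that function, with particles $k$ and $N$ in the roles of $1$ and $2$, and obtain
$$\frac{|F_{k}'|}{k}\leq Cm\n{S_{N}\,p_{1}\cdots p_{k-1}q_{k}\psi}^{2}+C\big(mN^{-1/8}+d_{N}+KN^{-7/8}\big).$$

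The projections $p_{1}\cdots p_{k-1}q_{k}$, $1\leq k\leq K$, commute with $S_{N}$, and their sum telescopes to $1-p_{1}\cdots p_{K}$. Hence
$$\sum_{k=1}^{K}\n{S_{N}\,p_{1}\cdots p_{k-1}q_{k}\psi}^{2}\leq\n{S_{N}\psi}^{2}\leq C.$$
We now sum over $k$, integrate in time, and use Lemma \ref{lem:coupling} to conclude that
$$\limsup_{N\to\infty}\sum_{k=1}^{K}\frac1k\int_{0}^{T}|F_{k}'|\,dt\leq C\int_{0}^{T}m(t)\,dt.$$
The right side is finite by \eqref{eq:phi} and does not depend on $K$. This proves Theorem \ref{thm:overlap}, and with it Theorem \ref{thm:main}. \qed

\appendix
\section{Basic Sobolev and martingale inequalities}

Both lemmas below are standard; see \cite{Pinelis} for much more general versions of the second. Recall that $2<\sigma<\infty$ and $s=1-2/\sigma$.

\begin{lemma}\label{lem:Sobolev}
Let $\rho$ be a probability density on $\Omega$ with $e=1+\n{\nabla_{x}\sqrt{\rho}}^{2}<\infty$. Then
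$$\n{\rho}_{L_{z}^{1}L_{x}^{2}}\leq C_{gn}^{2}e^{1/2},\qquad\n{\rho}_{L_{z}^{1}H_{x}^{s}}\leq C_{\sigma}e^{1-1/\sigma}.$$
\end{lemma}

\begin{proof}
Fix $z$ and let $u=\sqrt{\rho(\cdot,z)}$. By \eqref{eq:GN}, $\n{u^{2}}_{L^{2}}\leq C_{gn}^{2}\n{u}_{L^{2}}\n{u}_{H^{1}}$. With $1/\ell=1/2+1/\sigma$, the embeddings $W^{1,\ell}\subset H^{s}\subset L^{\sigma}$ on $\T^{2}$ and interpolation give
$$\n{u^{2}}_{H^{s}}\leq C\n{u^{2}}_{W^{1,\ell}}\leq C\n{u}_{L^{\sigma}}\n{u}_{H^{1}}\leq C\n{u}_{L^{2}}^{2/\sigma}\n{u}_{H^{1}}^{2-2/\sigma}.$$
Integrate both bounds in $z$ by H\"older's inequality, using $\int\n{u}_{L^{2}}^{2}dz=1$ and $\int\n{u}_{H^{1}}^{2}dz=e$.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $0=M_{0},M_{1},\dots,M_{n}$ be a martingale in a real separable Hilbert space, with $\n{M_{j}-M_{j-1}}\leq b$ for all $j$. Then $(\E\n{M_{n}}^{\sigma})^{1/\sigma}\leq C_{\sigma}b\sqrt{n}$.
\end{lemma}

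\begin{proof}
Let $a=\max_{j}(\E\n{M_{j}}^{\sigma})^{1/\sigma}$. We may assume $a\geq b>0$. The function $f\mapsto\n{f}^{\sigma}$ is $C^{2}$, with Hessian bounded by $\sigma^{2}\n{f}^{\sigma-2}$. In its Taylor expansion at $M_{j-1}$, the linear term has mean zero. Hence
$$\E\n{M_{j}}^{\sigma}-\E\n{M_{j-1}}^{\sigma}\leq\sigma^{2}b^{2}\,\E\big(\n{M_{j-1}}+b\big)^{\sigma-2}\leq\sigma^{2}b^{2}(2a)^{\sigma-2}.$$
Summing over $j$ gives $a^{\sigma}\leq n\sigma^{2}b^{2}(2a)^{\sigma-2}$, that is, $a^{2}\leq2^{\sigma-2}\sigma^{2}b^{2}n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bos} L. Bo{\ss}mann. Derivation of the 2d Gross-Pitaevskii equation for strongly confined 3d bosons. \emph{Arch. Ration. Mech. Anal.} 238, 2020.

\bibitem{BDN} L. Bo{\ss}mann, C. Dietze, and P. T. Nam. Focusing dynamics of 2D Bose gases in the instability regime. arXiv:2307.00956.

\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow. Quantum de Finetti theorems under local measurements with applications. \emph{Comm. Math. Phys.} 353:469--506, 2017.

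\bibitem{BGT} N. Burq, P. G\'erard, and N. Tzvetkov. Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds. \emph{Amer. J. Math.} 126:569--605, 2004.

\bibitem{CH13} X. Chen and J. Holmer. On the rigorous derivation of the 2D cubic nonlinear Schr\"odinger equation from 3D quantum many-body dynamics. \emph{Arch. Ration. Mech. Anal.} 210, 2013.

\bibitem{CH17} X. Chen and J. Holmer. The rigorous derivation of the 2D cubic focusing NLS from quantum many-body evolution. \emph{Int. Math. Res. Not.}, 2017. arXiv:1508.07675.

\bibitem{CDL} G. Crippa and C. De Lellis. Estimates and regularity results for the DiPerna-Lions flow. \emph{J. Reine Angew. Math.} 616:15--46, 2008.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, and H.-T. Yau. Derivation of the cubic non-linear Schr\"odinger equation from quantum dynamics of many-body systems. \emph{Invent. Math.} 167:515--614, 2007.

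\bibitem{FHM} N. Fournier, M. Hauray, and S. Mischler. Propagation of chaos for the 2D viscous vortex model. \emph{J. Eur. Math. Soc.} 16, 2014. arXiv:1212.1437.

\bibitem{HS} S. Herr and V. Sohinger. Unconditional uniqueness results for the nonlinear Schr\"odinger equation. \emph{Commun. Contemp. Math.} 21, 2019. arXiv:1804.10631.

\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof. ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules. \emph{Phys. Rev. A} 16:1782--1785, 1977.

\bibitem{JP} M. Jeblick and P. Pickl. Derivation of the time dependent two dimensional focusing NLS equation. \emph{J. Stat. Phys.} 172, 2018. arXiv:1707.06523.

\bibitem{JV} L. Junge and F. L. A. Visconti. Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross-Pitaevskii regime. \emph{J. Math. Pures Appl.} 205:103800, 2026.

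\bibitem{KSS} K. Kirkpatrick, B. Schlein, and G. Staffilani. Derivation of the two-dimensional nonlinear Schr\"odinger equation from many body quantum dynamics. \emph{Amer. J. Math.} 133:91--130, 2011.

\bibitem{KP} A. Knowles and P. Pickl. Mean-field dynamics: singular potentials and rate of convergence. \emph{Comm. Math. Phys.} 298:101--138, 2010.

\bibitem{Lewin} M. Lewin. Mean-field limit of Bose systems: rigorous results. arXiv:1510.04407.

\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie. A note on 2D focusing many-boson systems. \emph{Proc. Amer. Math. Soc.} 145, 2017. arXiv:1509.09045.

\bibitem{NN} P. T. Nam and M. Napi\'orkowski. Norm approximation for many-body quantum dynamics: focusing case in low dimensions. \emph{Adv. Math.} 350, 2019.

\bibitem{NR} P. T. Nam and N. Rougerie. Improved stability for 2D attractive Bose gases. \emph{J. Math. Phys.} 61:021901, 2020.

\bibitem{Pickl} P. Pickl. A simple derivation of mean field limits for quantum systems. \emph{Lett. Math. Phys.} 97:151--164, 2011.

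\bibitem{Pinelis} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22:1679--1706, 1994.

\bibitem{Rei} L. Reichmann. Dynamics of two-dimensional Bose gases in the focusing case. arXiv:2610.33212.

\bibitem{Shen} S. Shen. The rigorous derivation of the $\T^{2}$ focusing cubic NLS from 3D. \emph{J. Funct. Anal.} 280, 2021. arXiv:2003.09693.

\bibitem{Wang} S. Wang. Large-scale concentration and relaxation for mean-field Langevin particle systems. Preprint, 2025.

\bibitem{Turnpike} Turnpike-type chaoticity for mean-field Schr\"odinger problems. Preprint, arXiv:2612.50483.

\end{thebibliography}

\end{document}
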